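\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\pD}{\partial D}

\begin{document}

\title{On finding an obstacle with an arbitrary positive Leontovich coefficient from a single electromagnetic wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inverse problem for the time dependent Maxwell system outside an obstacle with the Leontovich boundary condition is studied. One wave is generated by a current of arbitrary fixed direction supported in a ball, and its electric field is recorded in that ball. Earlier enclosure formulae require the surface admittance to stay on one side of the admittance of the medium, and they use either two sources or geometric hypotheses. It is shown that one wave gives the distance to a Lipschitz obstacle, in the shortest possible observation time, for every positive continuous admittance. For a $C^2$ obstacle, explicit formulae also give all the nearest points and the admittance at those off the axis of the source. The same wave determines the part of the obstacle visible from the source, again in the optimal time, and, for a $C^1$ obstacle in a known ball away from the source, the convex hull in an explicit finite time. Recorded for all time, it determines every Lipschitz obstacle and its admittance completely.

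\noindent
AMS: 35R30, 35L50, 35Q61, 78A46
\end{abstract}

\section{Introduction}

This paper is concerned with what one electromagnetic wave, recorded where it was generated, reveals about an absorbing obstacle. The setting is that of Ikehata \cite{I4}, with weaker regularity assumptions.

Let $D\subset\R^3$ be a nonempty bounded open set with Lipschitz boundary, and suppose that $\Omega=\R^3\setminus\overline D$ is connected. Let $\nu$ be the unit normal pointing out of $D$, and write $\Pi w=\nu\times(w\times\nu)$ for the tangential part of $w$. The surface admittance $\lambda$ is a positive continuous function on $\pD$. The fields satisfy
\begin{equation}\label{max}
\left\{
\begin{array}{ll}
\partial_tE-\nabla\times H=J,\quad \partial_tH+\nabla\times E=0&\text{in }\Omega\times\,]0,T[,\\[1mm]
\nu\times H-\lambda\,\Pi E=0&\text{on }\pD\times\,]0,T[,\\[1mm]
E|_{t=0}=H|_{t=0}=0&\text{in }\Omega.
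\end{array}\right.
\end{equation}
The solution class is specified in Subsection 2.1. We have normalized the permittivity $\epsilon$ and the permeability $\mu$ to $1$. This is achieved by dividing $t$ by $\sqrt{\mu\epsilon}$ and multiplying $H$, $J$ and $\lambda$ by $\sqrt{\mu/\epsilon}$. The special value $\sqrt{\epsilon/\mu}$ of \cite{I4} thereby becomes $\lambda=1$.

Let $B=B_\eta(p)$ be the open ball with center $p$ and radius $\eta$, with $\overline B\subset\Omega$. The source is
\[
J(x,t)=f(t)\chi_B(x)a,
\]
where $a$ is any unit vector and $f\in C^1[0,T]$, $f(0)=0$. Except in Theorem \ref{T4} we assume, as in \cite{I4}, that
\begin{equation}\label{f}
\liminf_{\tau\to\infty}\tau^\gamma|\tilde f(\tau)|>0\ \text{ for some }\gamma\in\R,
\qquad \tilde f(\tau)=\int_0^Te^{-\tau t}f(t)\,dt.
\end{equation}
This condition depends only on $f$ near $t=0$.

\medskip\noindent
{\bf Problem.} Fix one direction $a$. Given $E$ on $B\times\,]0,T[$, find $D$ and $\lambda$ as far as possible, with no information on the sign of $\lambda-1$.
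\medskip

Let $(E_0,H_0)$ be the wave generated by $J$ in $\R^3$ without the obstacle, and put
\[
W=(W_e,W_m)=\int_0^Te^{-\tau t}(E,H)\,dt,\qquad
V=(V_e,V_m)=\int_0^Te^{-\tau t}(E_0,H_0)\,dt.
\]
The indicator function of \cite{I4} is
\[
I_a(\tau)=-\tau\tilde f(\tau)\int_Ba\cdot(W_e-V_e)\,dx.
\]
We write $r=|x-p|$, $\omega=(x-p)/r$ and $d=\min_{\pD}r$, so that $\dist(D,B)=d-\eta$. The set of nearest points is $\Lambda=\{x\in\pD: r=d\}$.

Let us recall the earlier results. Theorem 1.1 of \cite{I4} builds on \cite{I1} (scalar waves) and \cite{I3} (perfect conductors). It assumes that $\pD$ is $C^2$, that $\lambda$ is $C^1$, and that $\lambda>1$ everywhere or $\lambda<1$ everywhere. For \emph{two} independent directions and $T>2\dist(D,B)$, it shows that $I_{a_1}+I_{a_2}$ eventually has the sign of $\lambda-1$ and that
\begin{equation}\label{old}
\lim_{\tau\to\infty}\frac1\tau\log|I_{a_1}(\tau)+I_{a_2}(\tau)|=-2\dist(D,B).
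\end{equation}
In \cite[Theorem 1.2]{I5} Ikehata found the leading term of a single $I_a$. That theorem keeps the sign condition. It also requires that $\pD$ be $C^4$, that $\Lambda$ consist of finitely many nondegenerate minima of $r$, and that $\nu\times a\ne0$ at one of them. For scalar waves, Kawashita and Kawashita \cite{KK} allow components of opposite types. When these are equally close to the source, they assume $C^4$ regularity and nondegeneracy, and obtain the distance if the leading contributions do not cancel.

\subsection{The statement of the results}

For a nonempty open set $O\subset B$ we introduce the indicator function
\[
N_O(\tau)=\|W_e-V_e\|_{L^2(O)}.
\]
It is computed from the same record as $I_a$. Define
\[
\Phi_y(x)=|x-p|+|x-y|,\qquad \phi(y)=\min_{x\in\pD}\Phi_y(x).
\]
Note that $\inf_B\phi-\eta=2\dist(D,B)$.

\begin{theorem}\label{T1}
Let $T>2\dist(D,B)$. The following hold for every $a$ and every positive continuous $\lambda$.

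{\rm(i)} We have
\begin{equation}\label{new}
\limsup_{\tau\to\infty}\frac1\tau\log N_B(\tau)=-2\dist(D,B).
\end{equation}

{\rm(ii)} If $\pD$ is $C^2$, the upper limit in \eqref{new} is a limit. More generally, whenever $T>\inf_O\phi-\eta$,
\[
\lim_{\tau\to\infty}\frac1\tau\log N_O(\tau)=\eta-\inf_O\phi.
\]

{\rm(iii)} Let $\pD$ be $C^2$, $|\theta|=1$, $0<s<\eta$ and $O=B_{\eta-s}(p+s\theta)$. The point $q=p+d\theta$ belongs to $\Lambda$ if and only if $\tau^{-1}\log N_O(\tau)\to-2\dist(D,B)$. In that case
\begin{equation}\label{amp}
\begin{split}
&\lim_{\tau\to\infty}\frac{\tau^3e^{2\tau\dist(D,B)}}{\tilde f(\tau)}\int_O(W_e-V_e)\,dx\\
&\qquad=\frac{\pi\eta(\eta-s)}{d(d-s)}\,\frac{1-\lambda(q)}{1+\lambda(q)}\,
\frac{a-(a\cdot\theta)\theta}{\sqrt{(\sigma+2k_1)(\sigma+2k_2)}}.
\end{split}
\end{equation}
Here $\sigma=1/d+1/(d-s)$, and $k_1,k_2$ are the principal curvatures at $q$, taken positive when $D$ is a ball.
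\end{theorem}

Thus $\lambda-1$ may change sign or vanish identically, and $\Lambda$ may be infinite or degenerate. Suppose that $a\times\theta\neq0$. Then \eqref{amp} vanishes exactly when $\lambda(q)=1$. Otherwise it gives the sign of $1-\lambda(q)$, and three values of $s$ give the quadratic polynomial
\[
\sigma\longmapsto\Big(\frac{1+\lambda(q)}{1-\lambda(q)}\Big)^2(\sigma+2k_1)(\sigma+2k_2),
\]
hence $\lambda(q)$ and both curvatures. This elimination is that of \cite{I5}, where it requires three further experiments for each $q$. The use of smaller balls inside the receiver, and the spheroids which appear in the proof, come from Ikehata's work \cite{I2} on sound-soft obstacles.

The second result says that the original indicator function also needs only one direction, and needs the sign condition only on $\Lambda$.

\begin{theorem}\label{T2}
Let $\pD$ be $C^1$ and let $a$ be arbitrary. If $T\le2\dist(D,B)$, then $e^{\tau T}I_a(\tau)\to0$. If $T>2\dist(D,B)$, then, as $\tau\to\infty$,
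\begin{equation}\label{lead}
I_a(\tau)=\frac{\eta^2\tilde f(\tau)^2e^{2\tau\eta}}{2d^2\tau}
\left\{\int_{\pD}\frac{\lambda-1}{\lambda+1}\,|\omega\times a|^2e^{-2\tau r}dS+o(M(\tau))\right\},
\end{equation}
where $M(\tau)=\int_{\pD}|\omega\times a|^2e^{-2\tau r}dS$ satisfies $M(\tau)\ge\tau^{-4}e^{-2\tau d}$ for large $\tau$. If in addition $\pm(\lambda-1)>0$ on $\Lambda$, then
\[
\lim_{\tau\to\infty}e^{\tau T}I_a(\tau)=\pm\infty,\qquad
\lim_{\tau\to\infty}\frac1\tau\log|I_a(\tau)|=-2\dist(D,B).
\]
\end{theorem}

This contains Theorem 1.1 of \cite{I4} and, by the Laplace method, Theorem 1.2 of \cite{I5}. Without a sign condition, formula \eqref{old} is false in general (Remark \ref{R1}). This is the reason for using $N_O$ in Theorem \ref{T1}.

We next go beyond the nearest points. Let $(D_j,\lambda_j)$, $j=1,2$, be two obstacles as above, and let $(E_j,H_j)$ be the waves generated by the same $J$. For a unit vector $\theta$ put
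\[
\rho_j(\theta)=\inf\{s>0: p+s\theta\in\overline{D_j}\}\in\,]0,\infty].
\]

\begin{theorem}\label{T3}
Suppose that $E_1=E_2$ on $B\times\,]0,T[$, and put $L=\eta+T/2$.

{\rm(i)} We have $\min\{\rho_1(\theta),L\}=\min\{\rho_2(\theta),L\}$ for every $\theta$. Here one of the obstacles may be empty.

{\rm(ii)} If both boundaries are $C^1$, then $\lambda_1=\lambda_2$ at every point $p+\rho_1(\theta)\theta$ with $\rho_1(\theta)<L$.

{\rm(iii)} Let both boundaries be $C^1$, and let both obstacles lie in a ball $B_\varrho(o)$ with $|p-o|>\varrho$. If $T\ge2|p-o|+9\varrho$, then $\overline{D_1}$ and $\overline{D_2}$ have the same convex hull. If moreover both are convex, then $D_1=D_2$ and $\lambda_1=\lambda_2$.
\end{theorem}

The number $L$ in (i) and the time $2\dist(D,B)$ in Theorem \ref{T1} are optimal, since $E=E_0$ in $B$ for $t<2\dist(D,B)$; see Lemma \ref{L4}. For the same reason no finite time can serve for all obstacles in the last result.

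\begin{theorem}\label{T4}
Let $f\in C^1[0,\infty[$ be bounded and not identically zero. If $E_1=E_2$ on $B\times\,]0,\infty[$, then $D_1=D_2$ and $\lambda_1=\lambda_2$.
\end{theorem}

The closest predecessor of Theorems \ref{T3} and \ref{T4} known to us is Isakov's paper \cite{Is} on one scalar wave. It treats the Neumann condition and polygonal obstacles in finite time. With data for all time it treats general impedance conditions, by continuation to complex frequencies and a modification of Schiffer's argument (see \cite{CK}). As is usual in this subject, we transport the data to the obstacle by unique continuation, and in Theorem \ref{T4} we follow Schiffer in working on the region between the two obstacles. On part of the boundary of that region the Leontovich condition has the antidissipative sign, so the energy identity does not force the field to vanish. We use reciprocity, which is insensitive to this sign, together with the electrostatic limit. The preprint \cite{Li} announces uniqueness in a different setting, for the far field of one time-harmonic plane wave; we make no use of it.

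The paper is arranged as follows. Section 2 deduces Theorems \ref{T1} and \ref{T2} from Lemmas 2.1--2.3, and Section 3 deduces Theorems \ref{T3} and \ref{T4} from Lemmas 3.1--3.3. The lemmas are proved in Sections 4 and 5. Section 6 lists what remains open.

\section{Proof of Theorems 1.1 and 1.2}

\subsection{Preliminaries}

All fields are real, and $C$ denotes constants independent of large $\tau$. Let
\[
X=\{v\in L^2(\Omega)^3:\ \nabla\times v\in L^2(\Omega)^3,\ \nu\times v\in L^2(\pD)^3\}.
\]
Restrictions of smooth compactly supported fields are dense in $X$ (\cite{BBCD}; see also \cite{Mo}). Hence
\begin{equation}\label{green}
\int_\Omega\nabla\cdot(v\times w)\,dx=\int_{\pD}\Pi v\cdot(\nu\times w)\,dS,\qquad v,w\in X.
\end{equation}
For $U=(U_e,U_m)$ set
\[
L_\tau U=(\tau U_e-\nabla\times U_m,\ \tau U_m+\nabla\times U_e),\qquad
\cB U=\nu\times U_m-\lambda\Pi U_e.
\]
Let $\tau>0$, $F\in L^2(\Omega)^6$, and let $g\in L^2(\pD)^3$ be tangential. The problem $L_\tau U=F$, $\cB U=g$ has a unique solution in $X^2$. To see this, eliminate $U_m$ and apply the Lax--Milgram lemma on $X$ to the form
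\[
\int_\Omega(\nabla\times v\cdot\nabla\times w+\tau^2v\cdot w)\,dx+\tau\int_{\pD}\lambda\,\Pi v\cdot\Pi w\,dS.
\]
Let $A=-L_0$ with domain $\{U\in X^2:\cB U=0\}$. By \eqref{green},
\begin{equation}\label{diss}
(AU,U)_{L^2}=-\int_{\pD}\lambda|\Pi U_e|^2dS.
\end{equation}
So $A$ generates a contraction semigroup on $L^2(\Omega)^6$, and $\|(\tau-A)^{-1}\|\le1/\tau$ \cite{P}. The solution $u=(E,H)$ of \eqref{max} is the classical solution of $u'=Au+(J,0)$, $u(0)=0$. We write $u_0=(E_0,H_0)$ and
\[
U^\tau=(\tau-A)^{-1}(\chi_Ba,0).
\]

We shall use the following property of a continuous function $v$ with values in a Banach space \cite[Chapter 4, Lemma 1.1]{P}. For $0<t_1\le T$,
\begin{equation}\label{pazy}
\int_0^Te^{-\tau t}v(t)\,dt=O(e^{-\tau t_1})\quad\Longrightarrow\quad v=0\text{ on }[0,t_1].
\end{equation}
We also use the mean value formula \cite{CH} for solutions of $\Delta v=\tau^2v$:
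\begin{equation}\label{mean}
\int_{B_s(y)}v\,dx=\frac{4\pi}{\tau}K_s\,v(y),\qquad
K_s=\frac{\tau s\cosh\tau s-\sinh\tau s}{\tau^2}\sim\frac{se^{\tau s}}{2\tau}.
\end{equation}

For $y\in\Omega$ and $b\in\R^3$ put $r_y=|x-y|$, $\omega_y=(x-y)/r_y$ and $b^\perp=b-(b\cdot\omega_y)\omega_y$. The decaying solution $G^{y,b}$ of $L_\tau G=(4\pi\tau^{-1}b\,\delta_y,0)$ in $\R^3$ is given for $x\ne y$ by
\begin{equation}\label{dip}
\begin{split}
G_e^{y,b}&=\frac{e^{-\tau r_y}}{r_y}\left\{b^\perp+\Big(\frac1{\tau r_y}+\frac1{\tau^2r_y^2}\Big)\big(b-3(b\cdot\omega_y)\omega_y\big)\right\},\\
G_m^{y,b}&=\frac{e^{-\tau r_y}}{r_y}\Big(1+\frac1{\tau r_y}\Big)\,\omega_y\times b.
\end{split}
\end{equation}
By \eqref{mean}, the free field of the source $(\chi_{B_s(y)}b,0)$ equals $K_sG^{y,b}$ outside $\overline{B_s(y)}$, as in \cite{I3}. Let $R^{y,b}\in X^2$ solve
\[
L_\tau R^{y,b}=0,\qquad\cB R^{y,b}=-\cB G^{y,b},
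\]
and put $Z^{y,b}=G^{y,b}+R^{y,b}$. The components of $R^{y,b}$ satisfy $\Delta v=\tau^2v$ in $\Omega$. We omit the superscripts when $(y,b)=(p,a)$; in particular $a^\perp=a-(a\cdot\omega)\omega$.

With $m=a-3(a\cdot\omega)\omega$, formula \eqref{dip} gives
\begin{equation}\label{BG}
\cB G=\frac{e^{-\tau r}}r\Big(g_0+\frac{g_1}{\tau r}+\frac{g_2}{\tau^2r^2}\Big),
\end{equation}
\[
g_0=\nu\times(\omega\times a)-\lambda\Pi a^\perp,\quad
g_1=\nu\times(\omega\times a)-\lambda\Pi m,\quad g_2=-\lambda\Pi m.
\]
Now $g_0-g_1+g_2=-\lambda\Pi a^\perp$, and $a^\perp$ is orthogonal to $\omega$ with length $|\omega\times a|$. Therefore
\begin{equation}\label{key}
(g_0,g_1,g_2)\ne0\quad\text{wherever }\nu\cdot\omega\ne0\text{ and }\omega\times a\ne0.
\end{equation}
This observation replaces the sign condition. The admittance can cancel the leading coefficient in \eqref{BG}, but it cannot cancel all three.

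Now let $\pD$ be $C^1$. We say that $x\in\pD$ is \emph{lit from} $y$ if the segment $[y,x[$ lies in $\Omega$ and $c=-\nu\cdot\omega_y>0$ at $x$. Such points form a relatively open subset of $\pD$. At a lit point put
\[
\xi=\Pi\omega_y,\qquad\omega_y^*=\xi+c\nu,\qquad Y=cI+c^{-1}\xi\otimes\xi.
\]
Thus $\omega_y^*$ is the reflected direction and $Y$ is a positive symmetric map of the tangent plane. We write $\omega^*=\omega_p^*$. Expansion of the triple product gives
\begin{equation}\label{plane}
\begin{array}{ll}
\nu\times(\omega_y\times w)=Y\Pi w&\text{if }w\cdot\omega_y=0,\\[1mm]
\nu\times(\omega_y^*\times w)=-Y\Pi w&\text{if }w\cdot\omega_y^*=0.
\end{array}
\end{equation}
In particular $g_0=(Y-\lambda)\Pi a^\perp$ at points lit from $p$.

\subsection{Three lemmas}

\begin{lemma}\label{L1}
Fix $y\in\Omega$, $b\in\R^3$ and a bounded open set $O\subset\Omega$. As $\tau\to\infty$,
\begin{gather}
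\|W-V-\tilde fK_\eta R\|_{L^2(\Omega)}\le C\tau^{-1}e^{-\tau T},\label{red}\\
\|R\|_{L^2(O)}\le Ce^{-\tau\inf_O\phi},\label{up}\\
\|e^{\tau r_y}\Pi Z_e^{y,b}\|_{L^2(\pD)}\le C.\label{bd}
\end{gather}
Moreover,
\begin{equation}\label{rec}
b\cdot R_e(y)=\frac{\tau}{4\pi}\int_{\pD}\Pi Z_e^{y,b}\cdot\cB G\,dS.
\end{equation}
\end{lemma}

The next lemma is a form of the classical Kirchhoff approximation. Its error is small relative to $|b^\perp|$, up to $O(\tau^{-1})$. This is what allows a source parallel to the normal.

\begin{lemma}\label{L2}
Let $\pD$ be $C^1$, let $\Sigma$ be a compact set of points lit from $y$, and let $\Phi$ be a Lipschitz function on $\pD$. Then
\[
\cE_\tau=r_ye^{\tau r_y}\Pi Z_e^{y,b}-2Y(Y+\lambda)^{-1}\Pi b^\perp
\]
satisfies, as $\tau\to\infty$,
\[
\int_\Sigma e^{-\tau\Phi}|\cE_\tau|^2dS\le o(1)\int_{\pD}e^{-\tau\Phi}|b^\perp|^2dS+C\tau^{-2}\int_{\pD}e^{-\tau\Phi}dS.
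\]
\end{lemma}

\begin{lemma}\label{L3}
Let $\pD$ be $C^2$, let $y_0\in B$, and let $x_0$ minimize $\Phi_{y_0}$ on $\pD$. Then $x_0$ is lit from $p$ and from $y_0$, and $y_0=x_0+t_0\omega^*(x_0)$ with $t_0=|y_0-x_0|$. Fix $0<t<t_0$. Every $x\in\pD$ sufficiently close to $x_0$ is the unique minimum point of $\Phi_{x+t\omega^*(x)}$ on $\pD$, and this minimum is nondegenerate.
\end{lemma}

\subsection{Proof of Theorem 1.1}

By \eqref{red} and \eqref{up},
\begin{equation}\label{upper}
N_O(\tau)\le Ce^{-\tau(\inf_O\phi-\eta)}+Ce^{-\tau T}.
\end{equation}
This gives the inequality $\le$ in \eqref{new}. If it were strict, \eqref{pazy} would give $E=E_0$ on $B\times\,]0,T'[$ for some $T'>2(d-\eta)$. Theorem \ref{T3}(i), applied to $D$ and the empty obstacle, would then give $d\ge\eta+T'/2$, a contradiction. The proof of that theorem does not use Theorem \ref{T1}, so (i) follows.

For (ii) and (iii), let $\pD$ be $C^2$.

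\medskip\noindent
{\it Step 1.} Suppose that $y\in B$ and that $\Phi_y|_{\pD}$ has a unique minimum point $x$, with positive definite Hessian $\mathcal H$. Let $j\in\{0,1,2\}$ be such that all $g_i$ with $i<j$ vanish near $x$. We claim that
\begin{equation}\label{point}
\lim_{\tau\to\infty}(\tau r)^je^{\tau\phi(y)}R_e(y)=\frac{c\,w}{r\,r_y\sqrt{\det\mathcal H}}.
\end{equation}
Here $r$, $r_y$ and $c$ are evaluated at $x$, and $w$ is determined at $x$ by $w\cdot\omega^*=0$ and $\Pi w=(Y+\lambda)^{-1}g_j$.

By Lemma \ref{L3}, $x$ is lit from $p$ and $y$, and $\omega_y=-\omega^*$ at $x$. So $c$ and $Y$ at $x$ are the same for $p$ and for $y$. Let $\Sigma$ be a small compact neighbourhood of $x$ in $\pD$. By \eqref{bd}, the part of \eqref{rec} outside $\Sigma$ is $O(e^{-\tau(\phi(y)+\delta)})$ for some $\delta>0$. Lemma \ref{L2} and the Schwarz inequality give
\[
\int_\Sigma e^{-\tau\Phi_y}|\cE_\tau|\,dS=o\Big(\int_{\pD}e^{-\tau\Phi_y}dS\Big).
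\]
The Laplace method with a continuous amplitude now yields
\[
\lim_{\tau\to\infty}(\tau r)^je^{\tau\phi(y)}\,b\cdot R_e(y)
=\frac{Y(Y+\lambda)^{-1}\Pi b^\perp\cdot g_j}{r\,r_y\sqrt{\det\mathcal H}}.
\]
The numerator is $\Pi b^\perp\cdot Y\Pi w$. Both $b^\perp$ and $w$ are orthogonal to $\omega^*$, so it equals $c\,b^\perp\cdot w=c\,b\cdot w$. This proves \eqref{point}.

\medskip\noindent
{\it Step 2.} Let $y_0\in O$, and take $x_0$, $t_0$ as in Lemma \ref{L3}. Choose $t<t_0$ close to $t_0$, and then a small open neighbourhood $\mathcal N$ of $x_0$ in $\pD$. By \eqref{key} there is a least $j$ such that $g_j\not\equiv0$ on $\mathcal N$. Choose $x\in\mathcal N$ with $g_j(x)\ne0$ and put $y=x+t\omega^*(x)$. In this way we obtain points $y\in O$, arbitrarily close to $y_0$, for which \eqref{point} holds with $w\ne0$.

By \eqref{mean}, $|R_e(y)|\le C\|R_e\|_{L^2(O)}$. Since $\phi$ is continuous and $y_0$ is arbitrary,
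\[
\liminf_{\tau\to\infty}\tau^{-1}\log\|R_e\|_{L^2(O)}\ge-\inf_O\phi.
\]
Together with \eqref{f}, \eqref{red} and \eqref{upper}, this proves (ii).

\medskip\noindent
{\it Step 3.} Let $y=p+s\theta$ and $O=B_{\eta-s}(y)$. Then $\inf_O\phi=\phi(y)-(\eta-s)$. On $\pD$ we have $\Phi_y\ge2r-s\ge2d-s$, and equality throughout is possible only at $q=p+d\theta$. Hence $\inf_O\phi-\eta\ge2\dist(D,B)$, with equality exactly when $q\in\Lambda$. The criterion in (iii) follows from (ii) and \eqref{upper}.

Let $q\in\Lambda$. By Lemma \ref{L3} with $y_0=p$, Step 1 applies with $x=q$ and $j=0$. Here $c=1$, $Y=I$, $w=(1-\lambda)(1+\lambda)^{-1}a^\perp$, and $\mathcal H$ has eigenvalues $\sigma+2k_1$, $\sigma+2k_2$. By \eqref{mean} and \eqref{red},
\[
\int_O(W_e-V_e)\,dx=\frac{4\pi}\tau K_{\eta-s}K_\eta\tilde f\,R_e(y)+O(e^{-\tau T}).
\]
Inserting \eqref{point} gives \eqref{amp}. \qed

\subsection{Proof of Theorem 1.2}

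From \eqref{mean} and \eqref{red},
\begin{equation}\label{Ired}
I_a(\tau)=-4\pi\tilde f^2K_\eta^2\,a\cdot R_e(p)+O(|\tilde f|e^{-\tau T}).
\end{equation}
By \eqref{bd} and \eqref{rec}, $|a\cdot R_e(p)|\le C\tau e^{-2\tau d}$. Since $\tilde f\to0$, the assertion for $T\le2\dist(D,B)$ follows.

The points of $\Lambda$ are lit from $p$. Fix $\delta>0$ so small that all points of $\Sigma=\{x\in\pD:r\le d+\delta\}$ are lit. Put $M_0=\int_{\pD}e^{-2\tau r}dS$. We first show that
\begin{equation}\label{M}
\tau^2e^{2\tau d}M_0\to\infty,\qquad\tau^{-2}M_0=o(M).
\end{equation}
The first statement holds because $r-d=o(|x-q|)$ on $\pD$ near any $q\in\Lambda$. For the second, note that $x\mapsto\omega$ is injective on $\Sigma$, with Jacobian $c/r^2$ bounded below. So for each $k>0$ the set $\{x\in\Sigma:|\omega\times a|\le k/\tau\}$ has area at most $Ck^2\tau^{-2}$. Consequently
\[
M_0\le Ck^2\tau^{-2}e^{-2\tau d}+Ce^{-2\tau(d+\delta)}+k^{-2}\tau^2M.
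\]
The first two terms are $o(M_0)$ and $k$ is arbitrary. This proves \eqref{M}, and hence $M\ge\tau^{-4}e^{-2\tau d}$ for large $\tau$. In particular, the probability measures $M^{-1}|a^\perp|^2e^{-2\tau r}dS$ concentrate on $\Lambda$.

By \eqref{bd} and \eqref{rec},
\[
\frac{4\pi}\tau\,a\cdot R_e(p)=\int_\Sigma\frac{e^{-2\tau r}}{r^2}
\big\{2Y(Y+\lambda)^{-1}\Pi a^\perp+\cE_\tau\big\}\cdot\big\{(Y-\lambda)\Pi a^\perp+O(\tau^{-1})\big\}dS+o(M).
\]
Lemma \ref{L2} with $\Phi=2r$ and \eqref{M} give $\int_\Sigma e^{-2\tau r}|\cE_\tau|^2dS=o(M)$. By the Schwarz inequality and \eqref{M}, all terms containing $\cE_\tau$ or $O(\tau^{-1})$ contribute $o(M)$. As $x$ approaches $\Lambda$ we have $r\to d$, $c\to1$ and $\xi\to0$. Also $|a^\perp-\Pi a^\perp|\le|\nu+\omega||a^\perp|$ and $\nu+\omega\to0$. Therefore
\[
a\cdot R_e(p)=\frac{\tau}{2\pi d^2}\left\{\int_{\pD}\frac{1-\lambda}{1+\lambda}|a^\perp|^2e^{-2\tau r}dS+o(M)\right\}.
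\]
If $T>2\dist(D,B)$, the remainder in \eqref{Ired} is negligible by \eqref{f} and the lower bound for $M$. This gives \eqref{lead}. The last assertion follows from the concentration on $\Lambda$ and the bounds $\tau^{-4}\le e^{2\tau d}M\le C$. \qed

\begin{remark}\label{R1}
Let $D$ consist of two $C^2$ bodies $D_\pm$ whose only nearest points are $p\pm d\theta$. Near these points let their boundaries be $r=d+h_\pm(\vartheta)$, where $\vartheta$ is the angle between $\omega$ and $\pm\theta$ and
\[
h_+(\vartheta)=\vartheta^4\exp\big(\sin\log\log(1/\vartheta)\big),\qquad h_-(\vartheta)=\vartheta^4.
\]
Take $\lambda=2$ on $\pD_+$ and $\lambda=1/2$ on $\pD_-$, so that $(\lambda-1)/(\lambda+1)=\pm1/3$. Let $T>2\dist(D,B)$ and let $a_1,a_2$ be independent. Substitute $\vartheta=\tau^{-1/4}v$ in \eqref{lead} and use dominated convergence. It follows that $I_{a_1}+I_{a_2}$ is a positive multiple of
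\[
\exp\big(-\tfrac12\sin\log\log\tau^{1/4}\big)-1+o(1).
\]
It therefore has arbitrarily large zeros, and \eqref{old} fails.
\end{remark}

\section{Proof of Theorems 1.3 and 1.4}

We extend $f$ and all waves by zero to $t<0$. When $T$ is finite we also extend $f$ to a compactly supported $C^1$ function on $[0,\infty[$. For an open set $\Omega'\ni p$, let $\ell_{\Omega'}(x)$ be the infimum of the lengths of paths from $p$ to $x$ in $\Omega'$.

We use the Holmgren--John theorem \cite{J,KKL} in the following form.

\medskip\noindent
(HJ) {\it Let $O'\subset O$ be open sets. Suppose that a solution of the wave equation in $O\times\,]-\infty,t_1[$ vanishes in $O'\times\,]-\infty,t_1[$. Then it vanishes near every $(x,t)$ such that $x$ is joined to $O'$ by a path in $O$ of length less than $t_1-t$.}
\medskip

A solution of the source-free Maxwell system which vanishes for $t<0$ is divergence free, so (HJ) applies to its components.

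\begin{lemma}\label{L4}
Let $O\subset\Omega$ be a nonempty bounded open set.

{\rm(i)} We have $u=u_0$ in $O$ for $t<\inf_O\phi-\eta$.

{\rm(ii)} If $O\cap\overline B=\emptyset$, the largest $t_1$ such that $u=0$ in $O\times\,]-\infty,t_1[$ is $\inf_O\ell_\Omega-\eta$.
\end{lemma}

\begin{lemma}\label{L5}
The wave $u_0$ is continuous on $(\R^3\setminus\overline B)\times\R$. Let $x\notin\overline B$ satisfy $\omega\times a\ne0$, and let $t_1>r-\eta$. Then $H_0(x,\cdot)\not\equiv0$ on $]0,t_1[$. If in addition $x\in\pD$, the normal exists at $x$ and $\nu\cdot\omega\ne0$, then $\cB u_0(x,\cdot)\not\equiv0$ on $]0,t_1[$.
\end{lemma}

The intersection of two exterior domains need not be Lipschitz. The next lemma allows us to integrate by parts on it.

\begin{lemma}\label{L6}
Let $\tau,\sigma>0$ and $S=U_e^\tau\times U_m^\sigma-U_e^\sigma\times U_m^\tau$. There are Lipschitz functions $\zeta_n:\R^3\to[0,1]$, vanishing near $\overline D$ and equal to $1$ where $\dist(x,D)\ge C/n$, such that $\int_\Omega|S\cdot\nabla\zeta_n|\,dx\to0$.
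\end{lemma}

\subsection{Proof of Theorem 1.3}

Objects attached to $(D_j,\lambda_j)$ carry the index $j$. Put $\ell=\ell_{\Omega_1\cap\Omega_2}$ and $\Omega_T=\{x\in\Omega_1\cap\Omega_2:\ell(x)<L\}$. The equation $\partial_tH=-\nabla\times E$ gives $u_1=u_2$ in $B$ for $t<T$. The difference $u_1-u_2$ has no source, so (HJ) gives
\begin{equation}\label{same}
u_1=u_2\quad\text{in }\Omega_T\times\,]-\infty,T/2[.
\end{equation}
Since $\ell_{\Omega_j}\le\ell$, Lemma \ref{L4}(ii) applied to small balls then gives
\begin{equation}\label{samel}
\ell_{\Omega_1}=\ell_{\Omega_2}\quad\text{in }\Omega_T\setminus\overline B.
\end{equation}

Call $x\in\pD_2$ \emph{accessible} if $\Omega_2\cap\mathcal N\subset\Omega_1$ for some ball $\mathcal N$ centered at $x$ and $\liminf_{z\to x}\ell(z)<L$. Since $\pD_2$ is Lipschitz, any two points of $\Omega_2\cap B_\varepsilon(x)$ are joined in $\Omega_2$ by a path of length $O(\varepsilon)$. So at an accessible point we may shrink $\mathcal N$ to have
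\begin{equation}\label{acc}
\sup_{\Omega_2\cap\mathcal N}\ell<L.
\end{equation}

\noindent
{\it Step 1. Proof of {\rm(i)}.} By symmetry it suffices to exclude $\rho_2(\theta)<\min\{\rho_1(\theta),L\}$. Assume this inequality and put $x=p+\rho_2(\theta)\theta$. Then $[p,x]\subset\Omega_1$ and $[p,x[\,\subset\Omega_2$. Hence $x$ is accessible and $\phi_1(x)>|x-p|$, where $\phi_1=\infty$ if $D_1$ is empty. Choose $t_1<T/2$ and a ball $\mathcal N$ satisfying \eqref{acc} such that
\[
\sup_{\mathcal N}r<t_1+\eta<\inf_{\mathcal N}\phi_1.
\]
By \eqref{same} and Lemma \ref{L4}(i), $u_2=u_1=u_0$ in $\Omega_2\cap\mathcal N$ for $t<t_1$. Thus, at almost every point of $\pD_2\cap\mathcal N$, we have $\cB_2u_0=0$ for all $t<t_1$. Lemma \ref{L5} gives
\[
\int_{\pD_2\cap\mathcal N}|\omega\times a|\,\frac{|\nu\cdot\omega|}{r^2}\,dS=0.
\]
By the area formula, the image of $\pD_2\cap\mathcal N$ under $\omega$ has measure zero on the sphere. However, a ray from $p$ through a point of $D_2$ close to $x$ also meets $\Omega_2\cap\mathcal N$, and so it meets $\pD_2\cap\mathcal N$. The directions of these rays form a nonempty open set, which is a contradiction.

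\medskip\noindent
{\it Step 2. If $x$ is accessible and $\Omega_1=\Omega_2$ near $x$, then $\lambda_1(x)=\lambda_2(x)$.} Otherwise take a small ball $\mathcal N$ satisfying \eqref{acc} in which $\lambda_1-\lambda_2$ has no zero. Subtracting the two boundary conditions gives $\Pi E_1=0$, and then $\nu\times H_1=0$, on $\pD_1\cap\mathcal N$ for $t<T/2$. So the extension of $u_1$ by zero solves the source-free Maxwell system in $\mathcal N\times\,]-\infty,T/2[$. By (HJ) it vanishes in $B_\varepsilon(x)$ for $t<T/2-\varepsilon$, for every small $\varepsilon$. This contradicts Lemma \ref{L4}(ii), because of \eqref{acc} and $\ell_{\Omega_1}\le\ell$.

\medskip\noindent
{\it Step 3. Proof of {\rm(ii)}.} Let $x=p+\rho_1(\theta)\theta$ with $\rho_1(\theta)<L$. Rays through points of $D_1$ close to $x$ first meet $\overline{D_1}$ close to $x$, and their directions form an open set. By the area formula, almost every ray from $p$ is transversal to both boundaries. By (i), $x$ is therefore a limit of common boundary points which are lit from $p$ for both obstacles and satisfy $r<L$. Near such a point $\pD_j$ is the radial graph of $\rho_j$, so $\Omega_1=\Omega_2$ there by (i). The point is accessible, and Step 2 applies. Continuity gives $\lambda_1(x)=\lambda_2(x)$.

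\medskip\noindent
{\it Step 4. Proof of {\rm(iii)}.} Let $\mathcal C$ be the convex hull of $\overline{D_1}\cup\overline{D_2}$ and $\mathcal C_\varepsilon$ its closed $\varepsilon$-neighbourhood, with $\varepsilon$ small. The nearest point projection onto $\mathcal C_\varepsilon$ does not increase lengths and maps $\partial B_{\varrho+\varepsilon}(o)$ onto $\partial\mathcal C_\varepsilon$. Going straight from $p$ to $\mathcal C_\varepsilon$ and then along its boundary, we get
\[
\ell\le|p-o|+\varrho+\pi(\varrho+\varepsilon)\quad\text{on }\partial\mathcal C_\varepsilon.
\]
Since $2(1+\pi)<9$, we have $\liminf_{z\to x}\ell(z)<L$ for every $x\in\partial\mathcal C$.

A compact convex set is the closed convex hull of its exposed points. If the two hulls differ, we may thus assume that $\mathcal C$ has an exposed point $x\in\pD_2\setminus\overline{D_1}$. This point is accessible. Take an affine function $\alpha$ with $\alpha(x)=0$ and $\alpha<0$ on $\mathcal C\setminus\{x\}$. The plane $\alpha=0$ is tangent to $\pD_2$ at $x$.

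If $\alpha(p)\ge0$, the segment $[p,x[$ misses $\mathcal C$. Then (i) gives $x\in\overline{D_1}$, a contradiction.

Suppose that $\alpha(p)<0$. Paths in $\overline{\Omega_2}$ can be pushed into $\Omega_2$ along a smooth transversal field with arbitrarily small change of length. So the continuous extension of $\ell_{\Omega_2}$ to $\overline{\Omega_2}$ is the length of a shortest path from $p$ in $\overline{\Omega_2}$. Let $\Gamma$ be such a path to $x$, parametrized by arc length. We may assume that it lies in the convex hull of $\mathcal C\cup\{p\}$, since projection onto that set does not increase length and moves no point into $D_2$. Then $\alpha<0$ on $\Gamma$ except at $x$.

By \eqref{samel} and \eqref{acc}, $\ell_{\Omega_1}(\Gamma(s))=s$ when $\Gamma(s)$ is near $x$. But $\ell_{\Omega_1}$ has Lipschitz constant $1$ in a ball around $x$. So $\Gamma$ ends in a straight segment. This segment reaches $x$ transversally from the side $\alpha<0$, and hence passes through $D_2$. This contradiction shows that the hulls agree.

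If both obstacles are convex, they are therefore equal. Every boundary point is then accessible, and Step 2 gives $\lambda_1=\lambda_2$. \qed

\subsection{Proof of Theorem 1.4}

{\it Step 1. The static limit.} Consider one obstacle. By the mean ergodic theorem \cite[Chapter VIII]{Y}, $\tau(\tau-A)^{-1}$ converges strongly, as $\tau\downarrow0$, to the orthogonal projection onto $\ker A$. By \eqref{diss}, $\ker A=\mathcal K\times\mathcal K$, where
\[
\mathcal K=\{v\in L^2(\Omega)^3:\nabla\times v=0,\ \nu\times v=0\}.
\]
Hence
\begin{equation}\label{static}
\tau U^\tau\to(E^*,0)\quad\text{in }L^2(\Omega)^6,
\end{equation}
where $E^*$ is the projection of $\chi_Ba$ onto $\mathcal K$.

We claim that $E^*$ does not vanish on any nonempty open subset of $\Omega\setminus\overline B$. Since $\nabla C_0^\infty(\Omega)\subset\mathcal K$, we have $\nabla\cdot(E^*-\chi_Ba)=0$. So $E^*$ is harmonic in the connected set $\Omega\setminus\overline B$. If the claim failed, $E^*$ would be supported in $\overline B$. A compactly supported field has integral zero if it is curl free, and also if it is divergence free. We would get $\int E^*dx=0$ and $\int(E^*-\chi_Ba)\,dx=0$, contrary to $a\neq0$.

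\medskip\noindent
{\it Step 2. Equality of the electric and magnetic energies.} Let $\Omega_0$ be the component of $\Omega_1\cap\Omega_2$ containing $B$. The Laplace transform of $u_j$ over $]0,\infty[$ is $\hat f(\tau)U_j^\tau$, where the transform $\hat f$ of $f$ has only isolated zeros. So $U_1^\tau=U_2^\tau$ in $B$ for all $\tau>0$. The difference is real analytic in $\Omega_0$, and hence
\begin{equation}\label{U12}
U_1^\tau=U_2^\tau\quad\text{in }\Omega_0.
\end{equation}

Let $S_j$ and $\zeta_{j,n}$ be given by Lemma \ref{L6}. Both $S_j$ and $\nabla\cdot S_j$ are integrable, and $S_1=S_2$ in $\Omega_0$. The function $\zeta_{1,n}\zeta_{2,n}$ vanishes near $\partial\Omega_0$. Therefore
\[
\Big|\int_{\Omega_0}\zeta_{1,n}\zeta_{2,n}\nabla\cdot S_1\,dx\Big|\le\sum_{j=1}^2\int_{\Omega_j}|S_j\cdot\nabla\zeta_{j,n}|\,dx\to0.
\]
Thus $\nabla\cdot S_1$ has integral zero over $\Omega_0$. By \eqref{green} and the boundary condition, it also has integral zero over $\Omega_1$. Outside $B$ the equations give
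\[
\nabla\cdot S_1=(\tau-\sigma)\big(U_{1,e}^\tau\cdot U_{1,e}^\sigma-U_{1,m}^\tau\cdot U_{1,m}^\sigma\big).
\]
Integrating over $\Omega_1\setminus\Omega_0$, dividing by $\tau-\sigma$ and letting $\sigma\to\tau$, we obtain
\begin{equation}\label{equi}
\int_{\Omega_1\setminus\Omega_0}|U_{1,e}^\tau|^2dx=\int_{\Omega_1\setminus\Omega_0}|U_{1,m}^\tau|^2dx,\qquad\tau>0.
\end{equation}

\noindent
{\it Step 3. Conclusion.} Multiply \eqref{equi} by $\tau^2$ and let $\tau\downarrow0$. By \eqref{static}, $E_1^*=0$ almost everywhere in $\Omega_1\setminus\Omega_0$. This set contains the open set $\Omega_1\cap D_2$, which must be empty by Step 1. So $D_2\subset\overline{D_1}$. By symmetry $\overline{D_1}=\overline{D_2}$, and hence $D_1=D_2$.

Suppose that $\lambda_1\ne\lambda_2$ on an open piece of the boundary. By \eqref{U12}, both tangential traces of $U_1^\tau$ vanish there. Its extension by zero across that piece solves $L_\tau U=0$ and is therefore analytic. Hence $U_1^\tau=0$ in $\Omega_1\setminus\overline B$ for all $\tau>0$. This contradicts Step 1. \qed

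\section{Proof of Lemmas 2.1--2.3}

\subsection{A weighted energy estimate}

We use exponential weights in the manner of Agmon \cite{Ag}. Let $\psi$ be Lipschitz on $\overline\Omega$ and bounded above, with $|\nabla\psi|\le\kappa<1$. Then every $U\in X^2$ satisfies
\begin{equation}\label{agmon}
\begin{split}
&\tau(1-\kappa)\int_\Omega e^{2\tau\psi}|U|^2dx+\int_{\pD}e^{2\tau\psi}\lambda|\Pi U_e|^2dS\\
&\qquad\le\frac1{\tau(1-\kappa)}\int_\Omega e^{2\tau\psi}|L_\tau U|^2dx+\int_{\pD}e^{2\tau\psi}\lambda^{-1}|\cB U|^2dS.
\end{split}
\end{equation}
Indeed, $\nabla\cdot(U_e\times U_m)=L_\tau U\cdot U-\tau|U|^2$. Formula \eqref{green} for $e^{2\tau\psi}U_e$ and $U_m$ thus reads
\[
\int_\Omega e^{2\tau\psi}\big\{L_\tau U\cdot U-\tau|U|^2+2\tau\nabla\psi\cdot(U_e\times U_m)\big\}dx
=\int_{\pD}e^{2\tau\psi}\big(\lambda|\Pi U_e|^2+\cB U\cdot\Pi U_e\big)dS.
\]
Now use $2|U_e\times U_m|\le|U|^2$ and Young's inequality.

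\subsection{Proof of Lemma 2.1}

Integration by parts in $t$ gives $(\tau-A)W=\tilde f\,(\chi_Ba,0)-e^{-\tau T}u(T)$. Hence
\begin{equation}\label{WU}
\|W-\tilde fU^\tau\|_{L^2(\Omega)}\le C\tau^{-1}e^{-\tau T}.
\end{equation}
The same estimate holds for $V$ and the free field $U_0^\tau$ of $(\chi_Ba,0)$. Since $U_0^\tau=K_\eta G$ near $\pD$, uniqueness gives $U^\tau-U_0^\tau=K_\eta R$. This proves \eqref{red}.

Apply \eqref{agmon} to $R^{y,b}$ with $\kappa=1-1/\tau$, and note that $|\cB R^{y,b}|\le Ce^{-\tau r_y}$. For $y=p$, $b=a$ and $\psi=-\kappa\dist(x,O)$ we obtain \eqref{up}, because $r+\dist(x,O)\ge\inf_O\phi$ on $\pD$. For $\psi=\kappa\min\{r_y,\max_{\pD}r_y\}$ we obtain \eqref{bd} with $R_e^{y,b}$ in place of $Z_e^{y,b}$. The same bound for $G_e^{y,b}$ is clear from \eqref{dip}.

Finally take $s>0$ with $\overline{B_s(y)}\subset\Omega$ and put $U=(\tau-A)^{-1}(\chi_{B_s(y)}b,0)$. Then $U=K_sZ^{y,b}$ near $\pD$, and
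\[
\nabla\cdot(R_e\times U_m-U_e\times R_m)=\chi_{B_s(y)}\,b\cdot R_e.
\]
By \eqref{green}, \eqref{mean} and $\cB U=0$,
\[
\frac{4\pi}\tau K_s\,b\cdot R_e(y)=-\int_{\pD}\Pi U_e\cdot\cB R\,dS=K_s\int_{\pD}\Pi Z_e^{y,b}\cdot\cB G\,dS.
\]
This is \eqref{rec}. \qed

\subsection{Proof of Lemma 2.2}

Let $\Sigma'$ be a compact neighbourhood of $\Sigma$ in $\pD$ consisting of lit points. We take $z\in\Sigma'$ and write $h=|x-z|$. All estimates below are uniform in $z$.

\medskip\noindent
{\it Step 1.} There are $\kappa_0\in\,]0,1[$ and $\delta>0$ such that
\begin{align}
r_y(z)-r_y(x)&\le\kappa_0h&&(x\in\pD),\label{G1}\\
-\omega_y^*(z)\cdot(x-z)&\le\kappa_0h&&(x\in\overline\Omega,\ h\le2\delta).\label{G2}
\end{align}
Indeed, since $\pD$ is $C^1$, we have $\nu(z)\cdot(x-z)=o(h)$ on $\pD$ and $\nu(z)\cdot(x-z)\ge-o(h)$ on $\overline\Omega$, as $h\to0$. So both left-hand sides are at most $(|\xi(z)|+o(1))h$, and $\max_{\Sigma'}|\xi|<1$. When $h$ is bounded below, \eqref{G1} follows by compactness, because $r_y(z)-r_y(x)=h$ would put $x$ on $[y,z[\,\subset\Omega$.

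\medskip\noindent
{\it Step 2.} Let $v=b^\perp(z)$. In this step $\xi$, $\omega_y$ and $\omega_y^*$ denote the values at $z$. Define the constant vector $v^*$ by the conditions
\[
v^*\cdot\omega_y^*=0,\qquad\Pi v^*=(Y+\lambda)^{-1}(Y-\lambda)\Pi v\quad\text{at }z.
\]
Then $|v^*|\le C|v|$. By \eqref{plane} we have, at $z$,
\begin{equation}\label{fres}
\cB(v,\omega_y\times v)+\cB(v^*,\omega_y^*\times v^*)=0,\qquad
\Pi(v+v^*)=2Y(Y+\lambda)^{-1}\Pi v.
\end{equation}
Take $\chi\in C_0^\infty(B_{2\delta}(0))$ equal to $1$ on $B_\delta(0)$, and set
\[
P(x)=\chi(x-z)e^{-\tau\omega_y^*\cdot(x-z)}(v^*,\omega_y^*\times v^*),\qquad
Q=r_y(z)e^{\tau r_y(z)}R^{y,b}-P.
\]
Without the cutoff, $P$ is annihilated by $L_\tau$. So $L_\tau Q$ is supported in $\delta\le h\le2\delta$, and $|L_\tau Q|\le Ce^{\kappa_0\tau h}$ by \eqref{G2}.

On $\pD$, formula \eqref{dip} gives
\begin{equation}\label{frozen}
r_y(z)e^{\tau r_y(z)}G^{y,b}(x)=e^{\tau(r_y(z)-r_y(x))}\big\{(v,\omega_y\times v)+O(h+\tau^{-1})\big\}.
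\end{equation}
Fix $k>0$. For $x\in\pD$ with $\tau h\le k$, the exponentials in $P$ and on the right of \eqref{frozen} both equal $e^{-\tau\xi\cdot(x-z)}(1+o(1))$. Moreover, $\nu$ and $\lambda$ differ there from their values at $z$ by $o(1)$. Using \eqref{G1}, \eqref{G2} and \eqref{fres}, we conclude that
\[
|\cB Q|\le e^{\kappa_0\tau h}\big\{\beta_\tau(x,z)|v|+C(h+\tau^{-1})\big\}\quad\text{on }\pD.
\]
Here $\beta_\tau$ is uniformly bounded, and tends to zero uniformly on $\{\tau h\le k\}$ for each $k$.

\medskip\noindent
{\it Step 3.} Fix $\kappa\in\,]\kappa_0,1[$ and apply \eqref{agmon} to $Q$ with $\psi=-\kappa h$. The volume term on the right is exponentially small. The area of $\pD\cap B_s(z)$ is at most $Cs^2$, so
\[
\int_{\pD}e^{-2(\kappa-\kappa_0)\tau h}(1+\tau h)^2dS\le C\tau^{-2}.
\]
In the term containing $\beta_\tau$, split the integral at $\tau h=k$, let $\tau\to\infty$, and then let $k\to\infty$. The result is
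\begin{equation}\label{loc}
\tau^2\int_{\pD\cap B_{1/\tau}(z)}|\Pi Q_e|^2dS\le o(1)|b^\perp(z)|^2+C\tau^{-2}.
\end{equation}

Now let $x\in\pD$ and $\tau h\le1$. We have
\[
r_y(z)e^{\tau r_y(z)}Z^{y,b}=r_y(z)e^{\tau r_y(z)}G^{y,b}+P+Q.
\]
Multiply this by $r_y(x)e^{\tau r_y(x)}/(r_y(z)e^{\tau r_y(z)})=e^{\tau\xi\cdot(x-z)}(1+o(1))$, and use \eqref{fres} and \eqref{frozen}. Since $Y(Y+\lambda)^{-1}\Pi$ is continuous and $b^\perp$ is Lipschitz,
\[
|\cE_\tau(x)|\le C|\Pi Q_e(x)|+o(1)|b^\perp(z)|+C\tau^{-1}.
\]
So \eqref{loc} holds with $\cE_\tau$ in place of $\Pi Q_e$. Multiply that inequality by $e^{-\tau\Phi(z)}$ and integrate over $z\in\Sigma'$. The weights $e^{-\tau\Phi(z)}$ and $e^{-\tau\Phi(x)}$ are comparable for $\tau h\le1$. For $x\in\Sigma$ and large $\tau$, the set $\Sigma'\cap B_{1/\tau}(x)$ has area at least $C^{-1}\tau^{-2}$. Fubini's theorem completes the proof. \qed

\subsection{Proof of Lemma 2.3}

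Since $[p,y_0]\subset B$, we have $\phi(y_0)>|p-y_0|$. So $\{\Phi_{y_0}<\phi(y_0)\}$ is an open solid spheroid, possibly a ball, containing $p$ and $y_0$. It misses $\pD$, hence lies in $\Omega$, and it is tangent to $\pD$ at $x_0$. Thus $x_0$ is lit from $p$ and $y_0$. The tangential part of $\nabla\Phi_{y_0}=\omega+\omega_{y_0}$ vanishes at $x_0$, which gives $\omega_{y_0}=-\omega^*$ there.

Put $y_1=x_0+t\omega^*(x_0)$. For $x\in\pD$,
\[
\Phi_{y_1}(x)\ge\Phi_{y_0}(x)-(t_0-t)\ge\phi(y_0)-(t_0-t)=\Phi_{y_1}(x_0).
\]
Equality forces $x$ to lie on the boundary of the spheroid and on the ray from $y_0$ through $y_1$, so $x=x_0$. The function $\Phi_{y_1}-\Phi_{y_0}$ on $\R^3$ has zero gradient at $x_0$. Its Hessian there is $(t^{-1}-t_0^{-1})(I-\omega^*\otimes\omega^*)$, which is positive definite on the tangent plane. So the minimum of $\Phi_{y_1}|_{\pD}$ is unique and nondegenerate.

Consequently there is a coordinate disk around $x_0$ such that, for all $y$ near $y_1$, the function $\Phi_y|_{\pD}$ has positive definite Hessian on the disk and has all its minimum points inside it. For $x$ near $x_0$, the point $y=x+t\omega^*(x)$ is near $y_1$, and $x$ is a critical point of $\Phi_y|_{\pD}$. By strict convexity $x$ is the unique minimum point. \qed

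\section{Proof of Lemmas 3.1--3.3}

\subsection{Proof of Lemma 3.2}

Outside $\overline B$, the Laplace transform of $u_0$ over $]0,\infty[$ is $\hat fK_\eta G$. We have $K_\eta=\frac12\int_{-\eta}^\eta se^{\tau s}ds$. Put
\[
F_0(t)=\frac12\int_{-\eta}^\eta sf(t+s)\,ds,\qquad F_{j+1}(t)=\int_{-\infty}^tF_j(s)\,ds.
\]
Inverting the transform in \eqref{dip} gives
\[
E_0=\frac{F_0}r\,a^\perp+\Big(\frac{F_1}{r^2}+\frac{F_2}{r^3}\Big)m,\qquad
H_0=\Big(\frac{F_0}r+\frac{F_1}{r^2}\Big)\omega\times a,
\]
where each $F_j$ is evaluated at $t-r$. So $u_0$ is continuous and grows at most polynomially in $t$.

If $\cB u_0(x,\cdot)$ vanishes on $]0,t_1[$, then $\hat fK_\eta\,\cB G(x)=O(e^{-\tau t_1})$. The function $\hat f=\tilde f+O(e^{-\tau T})$ satisfies \eqref{f}, and $t_1>r-\eta$. So the polynomial in $1/\tau$ in \eqref{BG} is exponentially small, and therefore zero. This contradicts \eqref{key}. The same argument with $G_m$ proves the assertion on $H_0$. \qed

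\subsection{Proof of Lemma 3.1}

Estimates \eqref{red} and \eqref{WU} hold with $T$ replaced by any larger number. Part (i) follows from \eqref{red}, \eqref{up} and \eqref{pazy}.

For (ii), put $\ell_0=\inf_O\ell_\Omega$. Apply \eqref{agmon} to $U^\tau$ with $\kappa=1-1/\tau$ and $\psi=\kappa\min\{\ell_\Omega,\ell_0\}$. This gives $\|U^\tau\|_{L^2(O)}\le Ce^{-\tau(\ell_0-\eta)}$. By \eqref{WU} and \eqref{pazy}, $u=0$ in $O$ for $t<\ell_0-\eta$.

Suppose that $u=0$ in $O\times\,]-\infty,t_1[$ with $t_1>\ell_0-\eta$. Take a path in $\Omega$ from some $x\in O$ to $p$ of length less than $t_1+\eta$. Fix $r_1$ with $\eta<r_1<\min\{d,|x-p|\}$, and let $x'$ be the first point of the path at distance $r_1$ from $p$. The part from $x$ to $x'$ lies in $\Omega\setminus\overline B$ and has length less than $t_1+\eta-r_1$. By (HJ), $u=0$ near $x'$ for $t<r_1-\eta+\varepsilon$, for some $\varepsilon>0$. Since $\phi\ge d>r_1$, part (i) shows that the same holds for $u_0$ if $\varepsilon$ is small. This contradicts Lemma \ref{L5} at points near $x'$ off the line $p+\R a$. \qed

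\subsection{Proof of Lemma 3.3}

We use two known results for a bounded, simply connected Lipschitz domain $O$ with connected boundary.

(a) If $v$, $\nabla\times v$ and $\nabla\cdot v$ are in $L^2(O)$ and $\nu\times v\in L^2(\partial O)$, then $v\in H^{1/2}(O)$ (Costabel \cite{C}).

(b) A harmonic function in $H^{1/2}(O)$ has its nontangential maximal function in $L^2(\partial O)$, and has nontangential limits almost everywhere (Jerison and Kenig \cite[Sections 4 and 5]{JK}, based on Dahlberg \cite{Da}).

Work in a chart in which $\Omega=\{x_3>h(x')\}$ with $h$ Lipschitz. Let $v$ be one of the four fields occurring in $S$. Near $\pD$ it is divergence free, and $\Delta v$ is a constant multiple of $v$. Applying (a) after a cutoff, we get $v\in H^{1/2}(O)$ for a small domain $O=\{|x'|<\varepsilon,\ 0<x_3-h(x')<\varepsilon\}$. The Newtonian potential of $\chi_O\Delta v$ is in $H^2_{\rm loc}(\R^3)$ and hence continuous. Subtracting it, we can apply (b). By dominated convergence, $v(x',h(x')+s)$ has a limit $v_0$ in $L^2_{\rm loc}$ as $s\downarrow0$. The translates $v(x',x_3+s)$ and their curls also converge in $L^2$, locally up to the boundary. So $\nu\times v_0$ is the tangential trace of $v$.

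The boundary conditions give
\[
\nu\cdot S=-\Pi U_e^\tau\cdot(\nu\times U_m^\sigma)+\Pi U_e^\sigma\cdot(\nu\times U_m^\tau)=0
\]
for these limits. Therefore
\begin{equation}\label{flux}
S(x',h(x')+s)\cdot(-\nabla h(x'),1)\to0\quad\text{in }L^1_{\rm loc}\text{ as }s\downarrow0.
\end{equation}

Choose smooth $\chi_k\ge0$, compactly supported in finitely many such charts, with $\sum_k\chi_k\le1$ and with equality near $\pD$. Choose a smooth $\zeta:\R\to[0,1]$ equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. In the $k$-th chart put $\zeta^k_n=\zeta(n(x_3-h(x')))$. Define $\zeta_n=1-\sum_k\chi_k(1-\zeta_n^k)$ in $\Omega$, and $\zeta_n=0$ on $\overline D$. Then, in $\Omega$,
\[
\nabla\zeta_n=\sum_k\chi_k\nabla\zeta_n^k-\sum_k(1-\zeta_n^k)\nabla\chi_k.
\]
The contribution of the first sum to $\int|S\cdot\nabla\zeta_n|\,dx$ tends to zero by \eqref{flux}. That of the second tends to zero because $S$ is integrable. \qed

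\section{Conclusions and further problems}

Neither a second source nor the sign of $\lambda-1$ is needed to find the distance to a Leontovich obstacle. The reason is that the three terms of a dipole field cannot all satisfy the boundary condition. The scalar indicator $I_a$ measures an average of the reflection coefficient, which may cancel, whereas $N_O$ retains the contribution of each reflection point. A second property of the dipole, that its static limit is purely electric, leads to uniqueness for the whole obstacle.

The main question left open is whether the record on $B\times\,]0,T[$ determines $\pD$ and $\lambda$ throughout the region $\ell_\Omega<\eta+T/2$. We have proved this only for the part visible from $p$. For the hidden parts of a nonconvex obstacle, beyond the convex hull, our proof needs infinite time. Theorems \ref{T3} and \ref{T4} are uniqueness statements, and reconstruction formulae for them would be of interest. We also do not know whether the upper limit in \eqref{new} is a limit for every Lipschitz obstacle, and we have not treated admittances which vanish somewhere.

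\end{document}
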